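\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\mathrm{div}\,}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title[Three-Dimensional Subsonic Contact Discontinuities]{Three-Dimensional Subsonic Contact Discontinuities of the Steady Euler System: Stability under Analytic Perturbations and Nonexistence under Smooth Perturbations}
\author{Claude}
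\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the structural stability of subsonic contact discontinuities of the three-dimensional steady full Euler system in a duct that is periodic in the spanwise direction. Every subsonic parallel flow with a plane contact discontinuity, of any strength and with any shear, is stable under nonsymmetric perturbations that are analytic in the spanwise variable. For $C^\infty$ perturbations stability fails. For a generic smooth position of the discontinuity on the entry, every classical solution with normal inflow must satisfy a Rayleigh--Taylor sign condition, and arbitrarily small changes of the back pressure violate it.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

The stationary motion of an inviscid polytropic gas in space is governed by the full Euler system
\begin{equation}\label{euler}
\di(\rho u)=0,\qquad \di(\rho u\otimes u)+\nabla p=0,\qquad \di(\rho Eu)=0 .
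\end{equation}
The unknowns are the velocity $u=(u_1,u_2,u_3)$, the density $\rho$ and the pressure $p$. The entropy $s$ is defined by $p=e^s\rho^\gamma$, where $\gamma>1$, and the sound speed by $c^2=\gamma p/\rho$. The Bernoulli function is $E=\frac12|u|^2+\frac{c^2}{\gamma-1}$. With $T=\frac{c^2}{\gamma(\gamma-1)}$ we have
\begin{equation}\label{gibbs}
\dd E=\tfrac12\dd|u|^2+\frac{\dd p}{\rho}+T\,\dd s .
\end{equation}
A {\it contact discontinuity} is a surface to which the flow is tangent on both sides, and across which $p$ is continuous while $u$ and $\rho$ may jump. The simplest one is a plane between two parallel streams in a straight duct. The problem of {\it structural stability} asks whether this pattern persists when the boundary data and the walls are slightly changed.

For subsonic flows the answer is affirmative when there are two independent variables. Planar flows were treated by Bae \cite{Bae}, Bae and Park \cite{BP1}, Chen, Huang, Wang and Xiang \cite{CHWX}, Weng and Zhang \cite{WZ}, and recently by Chen, Deng and You \cite{CDY}. Axisymmetric flows were treated by Bae and Park \cite{BP2} and by Bae and Yoon \cite{BY}. See \cite{HKWX} for the planar transonic case. In three dimensions without symmetry, Wang and Yu \cite{WYu} proved stability of certain supersonic contact discontinuities between non-parallel streams, and Wang and Yuan \cite{WYuan} proved weak linear stability of a transonic one. The three-dimensional subsonic theory in \cite{CY,CX,LXY,WX} concerns smooth flows and flows behind shocks. Nonsymmetric subsonic contact discontinuities can be produced from a smooth flow by the substitution principle of Munk and Prim \cite{MP}, but then the Mach number is the same on both sides. As far as we know, the structural stability of subsonic contact discontinuities under general three-dimensional perturbations has remained open.

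The difficulty has no planar counterpart. A spanwise pressure gradient deflects the two streams by different amounts, so they slide across each other. The Kelvin--Helmholtz mechanism then acts on spanwise corrugations of the interface, with the streamwise coordinate in the role of time. If the interface is curved, the centrifugal force acts on the same corrugations.

In this work we show that the answer depends on the regularity of the data. Theorem \ref{thm31} gives structural stability when the data are analytic in the spanwise variable. The entropy, the Bernoulli function, the flow direction and the position of the interface are prescribed on the entry, and the pressure on the exit. All of these may be perturbed, together with the walls. Neither the jump nor the shear of the unperturbed flow has to be small.

Theorems \ref{thm41} and \ref{thm42} show that analyticity cannot be replaced by smoothness. The first is local and has no smallness assumption. It states that, for a generic $C^\infty$ position of the interface on the entry, any classical solution with uniform states and normal inflow satisfies the Rayleigh--Taylor sign condition there. The second deduces that there are arbitrarily small $C^\infty$ perturbations for which no solution obeys the stability estimate. For analytic data of the same form, a solution obeying this estimate does exist (Proposition \ref{prop41}).

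The existence proof rests on the idea of Liu, Xu and Yuan \cite{LXY}, which continues that of Chen and Yuan \cite{CY}. The steady Euler system is split into a second order elliptic equation for the pressure and transport equations for the other unknowns. The pressure is the most regular unknown, and the continuity equation is recovered afterwards by integration from one end of the duct. We carry out this splitting on a family of stream surfaces. The pressure equation then has divergence form and holds across the interface, and no quantity that jumps is ever differentiated across it. The transport equations lose one spanwise derivative. We recover it by letting the strip of analyticity shrink in the downstream direction, slowly enough that the elliptic estimate survives. Shrinking strips, and Wiener algebras with exponential weights, are the usual tools for unsteady vortex sheets \cite{SSBF,DR}.

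The nonexistence proof follows a principle found by Lebeau \cite{Le}, Kamotski and Lebeau \cite{KL} and Wu \cite{Wu} for unsteady planar sheets: an unstable sheet satisfies an elliptic problem, so its initial position cannot be arbitrary. We do not prove a regularity theorem. Instead we iterate one energy inequality for the difference of two solutions, written with Alinhac's good unknown \cite{Al}, and find that the set of solutions has very small metric entropy in the sense of \cite{KT}. A ball of smooth functions is too large to fit in such a set. Comparison of metric entropies was used by Mandache \cite{Ma} to prove instability of an inverse problem.

Section \ref{sec2} formulates the problem and decomposes the Euler system. Section \ref{sec3} proves stability for analytic data, and Section \ref{sec4} proves the two negative results. Section \ref{sec5} is an appendix with three elementary estimates.

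\section{A decomposition of the Euler system along stream surfaces}\label{sec2}

\subsection{Formulation of the contact discontinuity problem}
Let $\T=\mathbb{R}/2\pi\mathbb{Z}$ and $L>0$. The duct is
$$\Omega=\{(x,y,z):\ 0<x<L,\ y\in\T,\ h_-(x,y)<z<h_+(x,y)\},$$
with $h_\pm$ close to $\pm1$. We call $y$ the {\it spanwise} variable. The {\it background solution} is a parallel flow in the duct with $h_\pm=\pm1$:
$$u=(U(z),0,0),\qquad \rho=\bar\rho(z),\qquad p=\bar p=\mathrm{const}>0 .$$
The functions $U$ and $\bar\rho$ are positive and Lipschitz on each of $[-1,0]$ and $[0,1]$, and may jump at $z=0$. Its Mach number $M=U/\bar c$ is less than $1$ on both intervals. We write $\bar s,\bar E$ for its entropy and Bernoulli function, and set
$$Q=\bar\rho U^2,\qquad \beta=(1-M^2)/Q .$$

Let $z=\eta_0(y)$ be the position of the interface on the entry. We label the points of the entry by $z=h_0(y,m)$, $-1\le m\le1$, where
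$$h_0=m+(1-|m|)\eta_0(y)+m^+\big(h_+(0,y)-1\big)+m^-\big(h_-(0,y)+1\big)$$
and $m^\pm=\max\{\pm m,0\}$. At the point $(0,y,h_0(y,m))$ we prescribe
\begin{equation}\label{entry}
s=s_0,\qquad E=E_0,\qquad \frac{u_2}{u_1}=a_0,\qquad \frac{u_3}{u_1}=\omega_0+a_0\p_yh_0 .
\end{equation}
The functions $s_0,E_0,a_0$ of $(y,m)$ may jump at $m=0$. The function $\omega_0$ is continuous, and
\begin{equation}\label{comp}
\omega_0(y,\pm1)=\p_xh_\pm(0,y).
\end{equation}
These two requirements on $\omega_0$ are necessary if the flow is to be tangent to the interface and to the walls at $x=0$. On the exit we prescribe
\begin{equation}\label{exit}
p=p_L(y,z).
\end{equation}

\medskip
\fbox{\parbox{0.90\textwidth}{
Problem (C): Find a $C^1$ surface $z=\eta(x,y)$ with $\eta(0,\cdot)=\eta_0$, and weak solutions of \eqref{euler} in $\Omega^\pm=\Omega\cap\{\pm(z-\eta)>0\}$ that are continuous on $\overline{\Omega^\pm}$. They are to be tangent to the surface and to the walls, to have the same pressure on the surface, and to satisfy \eqref{entry} and \eqref{exit}.}}
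\medskip

\subsection{The decomposed system}
Let $\Gamma=(0,L)\times\T\times(-1,1)$ and $\Gamma^\pm=\Gamma\cap\{\pm m>0\}$. We look for a map $\Theta(x,y,m)=(x,y,h(x,y,m))$ from $\Gamma$ onto $\Omega$ that sends each plane $m=\mathrm{const}$ to a stream surface. The interface will be $m=0$. In this section and the next, subscripts denote derivatives in $(x,y,m)$. Set
$$\omega=h_x,\quad n=h_y,\qquad \bt_1=(1,0,\omega),\quad \bt_2=(0,1,n),\quad \nu=(-\omega,-n,1).$$
A tangent velocity has the form $u=u_1(\bt_1+a\bt_2)$. We put
$$w=u\cdot\bt_1,\qquad v=u\cdot\bt_2,\qquad J=\rho u_1h_m .$$

Our unknowns are $p,\omega,v,s,E,J$. Writing $If=\int_0^xf\,\dd x'$, we {\it define}
\begin{equation}\label{defh}
h=h_0+I\omega,\qquad n=h_y,\qquad j=J/(\rho u_1).
\end{equation}
The values $(p,s,E)$ determine $\rho$, $T$ and $|u|$. Near the background there is exactly one vector $u$ close to $(U,0,0)$ that is orthogonal to $\nu$, has this length, and satisfies $u\cdot\bt_2=v$. Thus $u,a,w$ are analytic functions of $(p,s,E,v,\omega,n)$. Up to terms quadratic in the perturbation,
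\begin{equation}\label{firstorder}
u_1=w=|u|,\qquad a=v/U .
\end{equation}
The decomposed system consists of the transport equations
\begin{gather}
s_x+as_y=0,\qquad E_x+aE_y=0,\qquad J_x+(aJ)_y=0,\label{tr1}\\
v_x=w_y-\frac{E_y-Ts_y}{u_1},\label{tr2}
\end{gather}
and of a system for $p$ and $\omega$:
\begin{gather}
\rho u_1^2(\omega_x+2a\omega_y+a^2n_y)+|\nu|^2\frac{p_m}{j}-\omega p_x-np_y=0,\label{el1}\\
\omega_m=j_x.\label{el2}
\end{gather}
Only $p$ and $\omega$ are differentiated in $m$. On $x=0$, let $u^0$ be the vector with the direction given in \eqref{entry} and the length determined by $(p,s_0,E_0)$. Set
$$v_0=u^0\cdot(0,1,\p_yh_0),\qquad J_0=\rho u^0_1\,\p_mh_0 .$$
Both depend on the unknown trace $p|_{x=0}$. The boundary conditions are
\begin{equation}\label{bc}
\begin{cases}
(s,E,v,J,\omega)=(s_0,E_0,v_0,J_0,\omega_0)&\text{on }x=0,\\
\omega=\p_xh_\pm&\text{on }m=\pm1,\\
p=p_L(y,h)&\text{on }x=L.
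\end{cases}
\end{equation}

\begin{theorem}\label{thm21}
Let $q>2$. Suppose that $p,\omega\in W^{1,q}(\Gamma)\cap C(\overline\Gamma)$, and that $v,s,E,J,n$ are continuous on each of $\overline{\Gamma^\pm}$ with $x$- and $y$-derivatives in $L^q$. If these functions are uniformly close to their background values and satisfy \eqref{tr1}--\eqref{bc}, then they define a solution of Problem (C), with $\eta=h|_{m=0}$.
\end{theorem}

\begin{proof}
1. On $x=0$ the vector $u^0$ is orthogonal to $\nu$ and has $u^0\cdot\bt_2=v$. Hence $u=u^0$ there, which gives \eqref{entry} and $j=\p_mh_0$. By \eqref{el2},
$$h_m=\p_mh_0+Ij_x=j>0 .$$
By \eqref{bc}, $h=h_\pm$ on $m=\pm1$. So $\Theta$ is a bi-Lipschitz map onto $\Omega$, and is $C^1$ on each of $\overline{\Gamma^\pm}$. The flow is tangent to the walls and to the interface by construction.

2. Let $\zeta$ be a Lipschitz function vanishing at $x=0$ and $x=L$. For bounded $f$ with $f_x,f_y\in L^q$, the equation for $J$ gives
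$$\int_\Omega\rho f\,u\cdot\nabla\zeta=\int_\Gamma Jf(\zeta_x+a\zeta_y)=-\int_\Gamma J(f_x+af_y)\zeta .$$
Taking $f=1$ and $f=E$ we get conservation of mass and energy. Taking $f=u_i$, we see that conservation of momentum is equivalent to the vanishing almost everywhere of
$$\varphi=u_1(u_x+au_y)+\nabla p/\rho .$$

3. Since $\p_y\bt_1=\p_x\bt_2$, identity \eqref{gibbs} yields
\begin{align*}
\varphi\cdot\bt_2&=u_1(v_x-w_y)+E_y-Ts_y,\\
\varphi\cdot\bt_1&=-a\,\varphi\cdot\bt_2+(E_x+aE_y)-T(s_x+as_y).
\end{align*}
Both vanish by \eqref{tr1} and \eqref{tr2}. Differentiating $u\cdot\nu=0$ and using $n_x=\omega_y$, we find that $\rho\,\varphi\cdot\nu$ is the left-hand side of \eqref{el1}. Thus $\varphi=0$.
\end{proof}

\section{Stability under spanwise analytic perturbations}\label{sec3}

Fix $\sigma>0$. For a function $f=\sum_{k\in\mathbb{Z}}f_ke^{\ii ky}$ with values in a Banach space $X$, let
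$$\norm{f}_{\sigma,X}=\sum_ke^{2\sigma|k|}\norm{f_k}_X .$$
We use $X=\mathrm{Lip}$ for Lipschitz functions on $[-1,1]$, and $X=\mathrm{Lip}_\pm$ for functions that are Lipschitz on each of $[-1,0]$ and $[0,1]$. We use $X=\mathcal{O}$ for bounded holomorphic functions on the disc $|z|<2$. The size of the perturbation is
\begin{multline*}
\varepsilon=\norm{\eta_0}_{\sigma,\mathbb{C}}+\sum_\pm\norm{h_\pm\mp1}_{\sigma,C^2[0,L]}+\norm{(s_0-\bar s,E_0-\bar E,a_0)}_{\sigma,\mathrm{Lip}_\pm}\\
+\norm{\omega_0}_{\sigma,\mathrm{Lip}}+\norm{p_L-\bar p}_{\sigma,\mathcal{O}} .
\end{multline*}
The real data that satisfy \eqref{comp} form an affine Banach space with this distance to the background. Our first main result is the following.

\begin{theorem}\label{thm31}
There are $q>2$, $\varepsilon_0>0$ and $C>0$, depending only on the background solution and on $\gamma,L,\sigma$, with the following property. If $\varepsilon\le\varepsilon_0$, then Problem (C) has a subsonic solution such that, with $\alpha=1-2/q$,
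\begin{multline}\label{est31}
\norm{\eta}_{C^{1,\alpha}}+\norm{p-\bar p}_{W^{1,q}(\Omega)}\\
+\sum_\pm\norm{(u,p,\rho)\circ\Theta-\big((U(m),0,0),\bar p,\bar\rho(m)\big)}_{C^\alpha(\overline{\Gamma^\pm})}\le C\varepsilon .
\end{multline}
The corresponding solution of \eqref{tr1}--\eqref{bc} is unique in a fixed ball of the space $\mathcal{X}$ in \eqref{defX}, and depends analytically on the data.
\end{theorem}

\subsection{Function spaces}
The constants $q>2$ and $0<\kappa\le\sigma/(2L)$ will be fixed in Lemma \ref{lem32}. Let $R=(0,L)\times(-1,1)$, and write $\norm{\cdot}_q$ for the norm of $L^q(R)$. Let $\mathcal{H}=C^\alpha[-1,0]\times C^\alpha[0,1]$, with a submultiplicative norm. Define the weights
$$\lambda_k(x)=e^{(\sigma-\kappa x)|k|},$$
which satisfy $\lambda_k\ge e^{\sigma|k|/2}$ on $[0,L]$. For $f=\sum f_k(x,m)e^{\ii ky}$, set
$$|f|_q=\sum_k\norm{\lambda_kf_k}_q,\qquad |f|_{\mathcal{H}}=\sum_k\sup_x\lambda_k(x)\norm{f_k(x,\cdot)}_{\mathcal{H}} .$$
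We use three Banach spaces.
\begin{itemize}
\item[1)] $\mathcal{L}$ consists of the $f$ with $|f|_q<\infty$.
\item[2)] $\mathcal{N}$ consists of the $f$, continuous on each of $\overline{\Gamma^\pm}$, with $|f|_{\mathcal{H}}+|f_x|_q+|f_y|_q<\infty$.
\item[3)] $\mathcal{W}$ consists of the $f\in\mathcal{N}$ whose distributional derivative $f_m$ on all of $\Gamma$ lies in $\mathcal{L}$.
\end{itemize}
Morrey's inequality in $R$, applied to $\lambda_kf_k$, shows that the norm of $\mathcal{W}$ is equivalent to $|f|_q+|f_x|_q+|f_y|_q+|f_m|_q$.

\begin{lemma}\label{lem31}
(i) $\mathcal{N}$ and $\mathcal{W}$ are Banach algebras, and $|fg|_q\le C|f|_{\mathcal{H}}|g|_q$.

(ii) The map $f\mapsto f|_{x=0}$, with the trace regarded as a function independent of $x$, is bounded on $\mathcal{N}$.

(iii) For $f\in\mathcal{L}$ we have $|If|_q+|(If)_y|_q\le C|f|_q$.

(iv) The bilinear map $(f,g)\mapsto I(fg_y)$ is bounded from $\mathcal{N}\times\mathcal{N}$ to $\mathcal{N}$.
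\end{lemma}

\begin{proof}
Assertion (i) follows from $\lambda_k\le\lambda_{k-l}\lambda_l$ and the Leibniz rule.

For (ii), only the $y$-derivative needs an argument. Let $k\ne0$ and $g=\lambda_kf_k$. The trace inequality gives
$$|k|\norm{\lambda_kf_k(0,\cdot)}_q\le C|k|^{1-1/q}\norm{g(0,\cdot)}_{L^q(-1,1)}\le C\big(\norm{g_x}_q+|k|\norm{g}_q\big).$$
The sum of the right-hand sides is at most $C(|f_x|_q+|f_y|_q)$.

We have $\lambda_k(x)=e^{-\kappa|k|(x-x')}\lambda_k(x')$. So Young's inequality gives (iii), with $C=L+1/\kappa$.

By (i) and (iii), it remains in (iv) to bound $|I(fg_y)|_{\mathcal{H}}$. Put $b=|k-l|+|l|-|k|\ge0$. Then $|l|\le|k|+b$, so
$$|l|\lambda_k\le|l|e^{-\sigma b/2}\lambda_{k-l}\lambda_l\le(|k|+2/\sigma)\lambda_{k-l}\lambda_l .$$
Moreover
$$\int_0^x(|k|+2/\sigma)e^{-\kappa|k|(x-x')}\dd x'\le\frac1\kappa+\frac{2L}\sigma .$$
Summing over $k$ and $l$ gives $|I(fg_y)|_{\mathcal{H}}\le C|f|_{\mathcal{H}}|g|_{\mathcal{H}}$.
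\end{proof}

\subsection{The pressure equation}
Let $\mathcal{W}_1\subset\mathcal{W}$ be the subspace of functions vanishing on $x=L$. Let $\mathcal{W}_0\subset\mathcal{W}$ be the subspace of functions vanishing on $x=0$ and on $m=\pm1$. From now on in this section the background quantities are functions of $m$.

\begin{lemma}\label{lem32}
One can choose $q>2$ and $\kappa\in(0,\sigma/(2L)]$ so that, for all $f_1,f_2\in\mathcal{L}$, the system
\begin{equation}\label{lin}
v=-I\Big(\frac{\hat p_y}{\bar\rho U}\Big),\qquad Q\hat\omega_x+\hat p_m=f_1,\qquad \hat\omega_m+\frac{v_y}{U}-\beta\hat p_x=f_2
\end{equation}
has exactly one solution $(\hat p,\hat\omega,v)\in\mathcal{W}_1\times\mathcal{W}_0\times\mathcal{N}$. Its norm is at most $C(|f_1|_q+|f_2|_q)$.
\end{lemma}

\begin{proof}
1. The Fourier modes in $y$ decouple, so we may assume first that only the mode $k$ is present. Given $\hat p$, the first two equations in \eqref{lin} and the condition $\hat\omega|_{x=0}=0$ determine $v$ and
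$$\hat\omega=I\big((f_1-\hat p_m)/Q\big).$$
We claim that the third equation, together with $\hat\omega=0$ on $m=\pm1$, is then equivalent to
\begin{equation}\label{peq}
\int_\Gamma\Big(\beta\hat p_x\chi_x+\frac{\hat p_y\chi_y+\hat p_m\chi_m}{Q}\Big)=\int_\Gamma\Big(\frac{f_1}{Q}\chi_m-f_2\chi_x\Big)
\end{equation}
for all smooth $\chi$ vanishing on $x=L$. Indeed, $\psi=\chi_x$ is an arbitrary smooth function on $\overline\Gamma$. Integration by parts in $x$ and $y$ gives
$$\int\frac{f_1-\hat p_m}{Q}\chi_m=-\int\hat\omega\psi_m,\qquad \int\frac{\hat p_y\chi_y}{Q}=-\int\frac{v_y}{U}\psi .$$
So \eqref{peq} reads
$$-\int\hat\omega\psi_m=\int\Big(\beta\hat p_x-\frac{v_y}U+f_2\Big)\psi .$$
Since $\psi$ need not vanish on $m=\pm1$, this proves the claim.

2. Equation \eqref{peq} is uniformly elliptic, with bounded coefficients independent of $y$. Let $q$ be given by Lemma \ref{lem51}. There is a unique solution $\hat p\in W^{1,q}(\Gamma)$ vanishing on $x=L$. By uniqueness it contains only the mode $k$.

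Put $g=\lambda_k\hat p$, and replace $\chi$ by $\lambda_k\chi$, with $\chi$ in the mode $-k$. In \eqref{peq} this replaces $f_i$ by $\lambda_kf_i$, $\hat p$ by $g$, $\hat p_x$ by $g_x+\kappa|k|g$, and $\chi_x$ by $\chi_x-\kappa|k|\chi$. Multiplication of $g$ or $\chi$ by $|k|$ is a $y$-derivative, up to a factor of modulus one. So $g$ solves a problem of the form in Lemma \ref{lem51}, and for $\kappa\le1$
$$\norm{\nabla g}_{L^q(\Gamma)}\le C\big(\norm{\lambda_kf_1}_{L^q(\Gamma)}+\norm{\lambda_kf_2}_{L^q(\Gamma)}\big)+C\kappa\norm{\nabla g}_{L^q(\Gamma)} .$$
Here $C$ is independent of $k$ and $\kappa$. We fix $\kappa$ so small that $C\kappa\le1/2$.

3. Summing over $k$ and using Poincar\'e's inequality, we obtain the bound for $\hat p$ in $\mathcal{W}_1$. Lemma \ref{lem31}(iv) bounds $v$ in $\mathcal{N}$, and Lemma \ref{lem31}(iii) bounds $\hat\omega$ and $\hat\omega_y$ in $\mathcal{L}$. The last two equations in \eqref{lin} bound $\hat\omega_x$ and $\hat\omega_m$ in $\mathcal{L}$.
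\end{proof}

\subsection{Proof of Theorem \ref{thm31}}
1. Let
$$\omega^\flat=\omega_0+\sum_\pm m^\pm\big(\p_xh_\pm(x,y)-\p_xh_\pm(0,y)\big).$$
By \eqref{comp}, this function has the boundary values required of $\omega$ in \eqref{bc}. We write
$$\omega=\omega^\flat+\hat\omega,\quad p=p_L(y,h)+\hat p,\quad s=\bar s+\hat s,\quad E=\bar E+\hat E,\quad J=\bar\rho U+\hat J,$$
and look for
\begin{equation}\label{defX}
(\hat p,\hat\omega,v,\hat s,\hat E,\hat J)\in\mathcal{X}=\mathcal{W}_1\times\mathcal{W}_0\times\mathcal{N}^4 .
\end{equation}

The data are analytic in a strip twice as wide as that of $\lambda_k(0)$. Hence $\omega^\flat$ and $h_0-m$ lie in $\mathcal{W}$, while $s_0,E_0,a_0,\p_yh_0,\p_mh_0$ lie in $\mathcal{N}$. By Lemma \ref{lem31}, $h-m\in\mathcal{W}$ and $n\in\mathcal{N}$. By Cauchy's estimates, the series
$$p_L(y,h)=\sum_{l\ge0}\frac{\p_z^lp_L(y,m)}{l!}(h-m)^l$$
converges in $\mathcal{W}$ when $h-m$ is small. In the same way, Taylor expansion about the background shows that $\rho,T,u_1,1/u_1,a,w,j,1/j$ are analytic functions, with values in $\mathcal{N}$, of the unknowns and the data. By Lemma \ref{lem31}(ii), so are $v_0$ and $J_0$.

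2. We write \eqref{tr1} and \eqref{tr2}, with their initial conditions, in the integrated form
\begin{gather*}
s-s_0+I(as_y)=0,\qquad E-E_0+I(aE_y)=0,\\
v-v_0-I\Big(w_y-\frac{E_y-Ts_y}{u_1}\Big)=0,\qquad J-J_0+I\big((aJ)_y\big)=0 .
\end{gather*}
By Lemma \ref{lem31}, these left-hand sides and the residuals of \eqref{el1}, \eqref{el2} define an analytic map $\mathcal{F}$ of the unknowns and the data, with values in $\mathcal{N}^4\times\mathcal{L}^2$. It vanishes at the background.

3. We compute the derivative of $\mathcal{F}$ with respect to the unknowns at the background. Regard $\rho|u|$ as a function of $(p,s,E)$. Its partial derivatives at the background are $-\beta\bar\rho U$ and two functions $\mu_1(m),\mu_2(m)$. By \eqref{gibbs} and \eqref{firstorder}, the linearized equations are
\begin{gather*}
\hat s=g_1,\qquad \hat E=g_2,\qquad v+I\Big(\frac{\hat p_y}{\bar\rho U}\Big)=g_3,\\
\hat J+\beta\bar\rho U\,\hat p|_{x=0}+\bar\rho\,Iv_y=g_4,\qquad Q\hat\omega_x+\hat p_m=g_5,\\
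\hat\omega_m-\beta\hat p_x-\frac{(\hat J-\mu_1\hat s-\mu_2\hat E)_x}{\bar\rho U}=g_6 .
\end{gather*}
The fourth equation gives $\hat J_x=(g_4)_x-\bar\rho v_y$. Therefore $(\hat p,\hat\omega,v-g_3)$ has to solve \eqref{lin} with $f_1=g_5$ and
$$f_2=g_6-\frac{(g_3)_y}{U}+\frac{(g_4-\mu_1g_1-\mu_2g_2)_x}{\bar\rho U}\in\mathcal{L}.$$
Lemma \ref{lem32} determines these unknowns, and the fourth equation then determines $\hat J$. So the derivative is an isomorphism from $\mathcal{X}$ onto $\mathcal{N}^4\times\mathcal{L}^2$.

4. The analytic implicit function theorem gives a locally unique zero of $\mathcal{F}$, of norm at most $C\varepsilon$. It is real for real data, and by Theorem \ref{thm21} it defines a solution of Problem (C).

All $y$-derivatives of the perturbations are bounded by constant multiples of $\varepsilon$, and are piecewise $C^\alpha$ in $m$. The functions $p,\omega$ are $C^\alpha$ in $x$ by Morrey's inequality. The functions $s,E,J,v,n$ are Lipschitz in $x$ by their equations. Since $\nabla\eta=(\omega,n)|_{m=0}$, estimate \eqref{est31} follows. \qed

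\section{Nonexistence under smooth perturbations}\label{sec4}

\subsection{Problem (C1) and the main results}
In this section the background consists of two constant states $\bar V_\pm=((U_\pm,0,0),\bar p,\bar\rho_\pm)$, and subscripts $x,y,z$ denote Cartesian derivatives unless stated otherwise. We write $[f]=f_+-f_-$ for the jump of $f$ across the interface. The letter $\varepsilon$ now denotes a small parameter.

\medskip
\fbox{\parbox{0.90\textwidth}{
Problem (C1): Solve Problem (C) with $h_\pm=\pm1$, $(s_0,E_0)=(\bar s_\pm,\bar E_\pm)$, $a_0=\omega_0=0$, and $p_L=\bar p+\varepsilon\varpi(y,z)$.}}
\medskip

Thus the gas enters normally, and only $\eta_0$ and the back pressure are perturbed. For a solution $V=(u,p,\rho)$, $\eta$, we set
$$N_\alpha(V,\eta)=\norm{\eta}_{C^{1,\alpha}}+\sum_\pm\Big(\norm{V-\bar V_\pm}_{C^\alpha(\overline{\Omega^\pm})}+\norm{V-\bar V_\pm}_{C^{1,\alpha}(\overline{\Omega^\pm}\cap\{x\le L/2\})}\Big).$$
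This allows corner singularities at the exit. For analytic data, Problem (C1) is solvable with the expected estimate.

\begin{proposition}\label{prop41}
Let $\norm{\varpi}_{\sigma,\mathcal{O}}<\infty$ and $\norm{\eta_0}_{\sigma,\mathbb{C}}\le\varepsilon$. For small $\varepsilon$, the solution given by Theorem \ref{thm31} satisfies $N_\alpha(V,\eta)\le K_0\varepsilon$, with $K_0$ independent of $\varepsilon$ and $\eta_0$.
\end{proposition}

The obstruction for smooth data is local. Let $\Sigma_r=[0,r]\times[y_0-r,y_0+r]$.

\begin{definition}
A {\it local flow at $y_0$} consists of a function $\eta\in C^{1,\alpha}(\Sigma_r)$, for some $r>0$ and $\alpha>0$, and two subsonic $C^1$ solutions of \eqref{euler} on the closed sets
$$\{(x,y)\in\Sigma_r,\ 0\le\pm(z-\eta)\le r\}.$$
They are tangent to $z=\eta$ and have the same pressure there. On $x=0$ they satisfy $u_1>0$, $u_2=u_3=0$ and $(s,E)=(\bar s_\pm,\bar E_\pm)$.
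\end{definition}

Our second main result is the following.

\begin{theorem}\label{thm41}
There is a meagre set $\mathcal{E}\subset C^\infty(\T)$, depending only on $\gamma,\bar s_\pm,\bar E_\pm$, with the following property. If $\eta_0\in C^\infty(\T)\setminus\mathcal{E}$ and $y_0\in\T$, then every local flow at $y_0$ with $\eta(0,\cdot)=\eta_0$ satisfies
\begin{equation}\label{RT}
[p_z]\ge0\qquad\text{at the point }(0,y_0,\eta_0(y_0)).
\end{equation}
\end{theorem}

Inequality \eqref{RT} is the Rayleigh--Taylor sign condition. For a $C^2$ interface it forbids the stream with the larger $\rho|u|^2$ to lie on the inner side of a bend.

To state the third main result, we introduce the pressure predicted by linear theory. For $k\in\mathbb{Z}$, let $Y_{kl}$, $l\ge0$, be the real eigenfunctions of
\begin{equation}\label{SL}
-(Y'/Q)'+k^2Y/Q=\mu^2\beta Y,\qquad Y'(\pm1)=0,
\end{equation}
with $Y$ and $Y'/Q$ continuous at $z=0$. We take them orthonormal in $L^2(\beta\,\dd z)$, with $\mu_{kl}\ge0$ increasing in $l$. For $\varpi=\sum\varpi_{kl}Y_{kl}(z)e^{\ii ky}$, put
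\begin{equation}\label{Pseries}
P=\sum_{k,l}\varpi_{kl}\frac{\cosh\mu_{kl}x}{\cosh\mu_{kl}L}Y_{kl}(z)e^{\ii ky},\qquad \mathcal{T}\varpi(y)=[P_z](0,y,0).
\end{equation}
The min-max principle gives $\mu_{kl}^2\ge c(k^2+l^2)$ with $c>0$. By \eqref{SL}, $Y_{kl}$ and $Y_{kl}'$ grow at most polynomially in $\mu_{kl}$. So the series converges in piecewise $C^1$ for $x<L$, and $\mathcal{T}$ is bounded from $L^2$ to $C(\T)$.

\begin{theorem}\label{thm42}
Suppose that the background Mach numbers $M_+$ and $M_-$ are different. Then there is a polynomial $\varpi(z)$ with $\mathcal{T}\varpi<0$.

Let $\varpi$ be any smooth function with $\min\mathcal{T}\varpi<0$, and let $\alpha\in(0,1)$ and $K>0$. There is $\varepsilon_1>0$ such that, for $0<\varepsilon<\varepsilon_1$ and every $\eta_0\in C^\infty(\T)\setminus\mathcal{E}$, Problem (C1) has no solution with $N_\alpha(V,\eta)\le K\varepsilon$.
\end{theorem}

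By Baire's theorem, the complement of $\mathcal{E}$ is dense in $C^\infty(\T)$. So $\eta_0$ can be as small as we like in every $C^N$ norm, independently of $\varepsilon$. Unless $\mathcal{T}\varpi\equiv0$, the hypothesis holds for $\varpi$ or for $-\varpi$.

\subsection{Proof of Proposition \ref{prop41}}
We use the coordinates $(x,y,m)$ in this proof.

1. Each of $\hat s$ and $\hat E$ solves $f=-I(af_y)$, with $a$ small in $\mathcal{N}$. So both vanish, and \eqref{tr2} becomes $v_x=w_y$. On $x=0$ we have $v=\omega=0$. Extend $p,h,n,J$ evenly and $v,\omega$ oddly to $-L<x<0$. Then $u_1,w,j$ are even and $a$ is odd, and \eqref{tr1}--\eqref{el2} hold for $|x|<L$.

For $i=0,1$, let $\mathcal{C}^i$ be the class of functions whose $y$-derivatives of all orders are piecewise $C^{i,\alpha}$ in $(x,m)$, uniformly in $y$ and locally uniformly in $|x|<L$. By the proof of Theorem \ref{thm31}, all the unknowns lie in $\mathcal{C}^0$, and hence so do $v_x,J_x,n_x$. The bounds for the perturbations, here and below, are $O(\varepsilon)$.

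2. Expand $j_x$ by the chain rule. For fixed $y$, \eqref{el1} and \eqref{el2} become a linear system for $(p,\omega)\in W^{1,q}$ in the variables $(x,m)$. Its coefficients and right-hand side are in $\mathcal{C}^0$, and its principal part is within $O(\varepsilon)$ of
$$(Q\omega_x+p_m,\ \omega_m-\beta p_x).$$
The functions $p,\omega$ are continuous across $m=0$, and $\omega=0$ on $m=\pm1$. For the constant coefficient system these conditions are complementing. Indeed, a decaying solution proportional to $e^{\ii\xi x}$, $\xi\ne0$, has $\int(\beta|p_x|^2+|p_m|^2/Q)\,\dd m=0$. The local Schauder theory for elliptic systems \cite{ADN}, applied after folding one layer onto the other, shows that $p,\omega$ are piecewise $C^{1,\alpha}$. Differentiating the system in $y$ and arguing by induction, we get $p,\omega\in\mathcal{C}^1$.

3. Since $h_x=\omega$ and $h_m=j$ are in $\mathcal{C}^0$, we have $h,n\in\mathcal{C}^1$. The function $v$ solves the scalar equation $v_x=\p_y\big(w(p,\omega,n,v)\big)$ with zero initial value. A difference quotient $f$ of $v$ in $m$, taken within one layer, solves a linear transport equation
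$$f_x=(bf+g)_y,\qquad f|_{x=0}=0 .$$
Here $b$, $g$ and all their $y$-derivatives are bounded independently of the increment. Hence the same is true of $f$. In the limit, $v_m$ solves such an equation with $b,g\in\mathcal{C}^0$. Taking one more difference in $m$ gives $v_m\in\mathcal{C}^0$. So $v\in\mathcal{C}^1$.

Thus $V\circ\Theta$ and $\Theta$ are piecewise $C^{1,\alpha}$ for $x\le L/2$. Together with \eqref{est31}, this proves the proposition. \qed

\subsection{Reduction to potential flows}

\begin{lemma}\label{lem41}
Near its base point, a local flow has $(s,E)=(\bar s_\pm,\bar E_\pm)$ and $u=\nabla\phi_\pm$, where $\phi_\pm\in C^2$ vanishes on $x=0$.
\end{lemma}

\begin{proof}
Since $u$ is $C^1$ and tangent to the interface, every streamline near the base point stays on one side and comes from $x=0$. So $s$ and $E$ are constant on each side. By \eqref{gibbs}, the momentum equation becomes $u\times\curl u=0$. Hence $\curl u=\lambda\rho u$ with $\lambda$ continuous. Taking the divergence gives $u\cdot\nabla\lambda=0$ in the sense of distributions, so $\lambda$ is constant along streamlines.

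On $x=0$ the first component of $\curl u$ vanishes and $u_1>0$. Thus $\lambda=0$, and $u=\nabla\phi_\pm$. The potentials are constant on $x=0$ because $u_2=u_3=0$ there.
\end{proof}

On each side, $\rho$ and $p$ are now smooth functions of $u$. With $F(u)=\rho(u)u$ we have
$$p'(u)=-F(u),\qquad A\triangleq F'(u)=\rho\Big(\mathrm{Id}-\frac{u\otimes u}{c^2}\Big),$$
and $A$ is positive definite for subsonic $u$.

To compare flows with different interfaces, we regard $u$ and $\phi$ as functions of $(x,y,Z)$, where $Z=z-\eta(x,y)$. They are defined on the boxes $K_r^\pm=\Sigma_r\times\{0\le\pm Z\le r\}$, and we identify $\Sigma_r$ with the face $Z=0$.

For rational $y_0$, rational $r_0\in(0,1)$ and $\Lambda\in\mathbb{N}$, let $\mathcal{S}=\mathcal{S}(y_0,r_0,\Lambda)$ be the set of local flows on $K_{2r_0}^\pm$ that have the form given in Lemma \ref{lem41} and satisfy
\begin{equation}\label{class}
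\norm{u}_{C^1}+\norm{\eta}_{C^{1,1/\Lambda}}\le\Lambda,\qquad c^2-|u|^2\ge\frac1\Lambda,\qquad [p_z]\le-\frac1\Lambda\ \text{ on }\Sigma_{2r_0}.
\end{equation}
Every local flow that violates \eqref{RT} has a restriction in one of these countably many sets. We fix one of them, and let constants depend on it. For $r_0\le r\le2r_0$, the distance between two flows is
$$\dist_r=\sum_\pm\norm{u-\tilde u}_{L^2(K_r^\pm)}+\norm{\eta-\tilde\eta}_{L^2(\Sigma_r)} .$$

\subsection{An estimate for differences of solutions}

\begin{lemma}\label{lem42}
There are $\theta>0$ and $C>0$ with the following property. Let $r_0\le r<r'\le2r_0$ and $\tau=r'-r$. A subset of $\mathcal{S}$ with $\dist_{r'}$-diameter at most $D\le1$ is the union of at most $\exp(C\tau^{-7})$ sets with $\dist_r$-diameter at most $D/4+CD^{1+\theta}$.
\end{lemma}

\begin{proof}
1. Fix a reference flow $(\phi,u,\eta)$ in the subset. Let $(\phi+\delta\phi,u+\delta u,\eta+\xi)$ be any other member, with the differences taken at equal $(x,y,Z)$. Throughout, $\nabla$ is the Cartesian gradient in the coordinates $z=Z+\eta$ of the reference flow, and $F$, $A$, $p_z$ belong to the reference flow. The Cartesian gradient for the other flow is then $\nabla-(\nabla\xi)\p_z$, where $\nabla\xi=(\xi_x,\xi_y,0)$. Both changes of variables have Jacobian one.

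By \eqref{class} and Lemma \ref{lem52}, there is $\theta\in(0,1/5]$ such that
\begin{equation}\label{small}
\sup_{K_{r'}^\pm}|\delta u|\le CD^{2/5},\qquad \int_{\Sigma_{r'}}|\delta u|^3\le CD^2,\qquad \sup_{\Sigma_{r'}}|\nabla\xi|\le CD^\theta .
\end{equation}
Define $d=\delta\phi-u_3\xi$ on each side. This function is $C^1$ and vanishes on $x=0$. We have
$$\delta u=\nabla\delta\phi-(u_3+\delta u_3)\nabla\xi,\qquad \nabla u_3=u_z .$$
Therefore
\begin{equation}\label{good}
\delta u=\nabla d+\xi u_z-\delta u_3\nabla\xi .
\end{equation}
The last term is $O(D^{1+\theta})$ in $L^2$. In particular, by Poincar\'e's inequality,
\begin{equation}\label{H1}
\norm{d}_{H^1(K_{r'}^\pm)}\le CD .
\end{equation}

2. Let $\zeta\in C^1(K_{r'}^\pm)$ vanish on $x=0$ and near the other faces, except for the face $Z=0$. Conservation of mass and tangency give
$$\int F(u)\cdot\nabla\zeta=0,\qquad \int F(u+\delta u)\cdot(\nabla\zeta-\zeta_z\nabla\xi)=0 .$$
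Subtracting and using \eqref{good}, we get
$$\int\big(A\nabla d\cdot\nabla\zeta+\xi F_z\cdot\nabla\zeta-\zeta_zF\cdot\nabla\xi\big)=\int G\cdot\nabla\zeta ,$$
where $G$ is independent of $\zeta$ and $|G|\le C|\delta u|(|\delta u|+|\nabla\xi|)$. For smooth $\zeta$, the equation $\di F=0$ implies
$$\xi F_z\cdot\nabla\zeta-\zeta_zF\cdot\nabla\xi=\p_z(\xi F\cdot\nabla\zeta)-\di(\xi\zeta_zF).$$
The field $\xi\zeta_zF$ has no flux through the boundary, since $F$ is tangent to the interface and $\zeta_z=0$ on $x=0$. By approximation we obtain, for all $\zeta$ as above,
\begin{equation}\label{weak}
\int_{K_{r'}^\pm}A\nabla d\cdot\nabla\zeta=\pm\int_{\Sigma_{r'}}\xi F\cdot\nabla\zeta\,\dd x\,\dd y+\int_{K_{r'}^\pm}G\cdot\nabla\zeta .
\end{equation}
By \eqref{small}, $\norm{G}_{L^2}\le CD^{1+\theta}$.

3. Both flows have continuous pressure, so
$$[F\cdot\delta u]=O(|\delta u_+|^2+|\delta u_-|^2)\qquad\text{on }\Sigma_{r'} .$$
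Let $\nu=(-\eta_x,-\eta_y,1)$. The tangency conditions $u\cdot\nu=0$ and $(u+\delta u)\cdot(\nu-\nabla\xi)=0$ show that $u\cdot\nabla\xi=O(|\delta u|)$. Also $F\cdot u_z=-p_z$. Inserting \eqref{good}, we find
\begin{equation}\label{dyn}
[F\cdot\nabla d]=[p_z]\xi+g,\qquad |g|\le C(|\delta u_+|^2+|\delta u_-|^2).
\end{equation}
By \eqref{small}, $\norm{g}_{L^2(\Sigma_{r'})}\le CD^{6/5}$.

4. Let $0<\delta<1$. By \eqref{H1} and Lemma \ref{lem53}, we can divide the subset into at most $\exp(C\delta^{-7})$ parts so that any two members of one part satisfy
\begin{equation}\label{close}
\sum_\pm\Big(\norm{d_1-d_2}_{L^2(K_{r'}^\pm)}+\norm{(d_1-d_2)_\pm}_{L^2(\Sigma_{r'})}\Big)\le\delta D .
\end{equation}
For two such members, now write $d=d_1-d_2$ and $\xi=\xi_1-\xi_2$. These satisfy \eqref{weak} and \eqref{dyn}, with the same kind of bounds on $G$ and $g$.

Take a cutoff function $\chi$ that equals $1$ on $K_r^+\cup K_r^-$ and has $|\nabla\chi|\le C/\tau$. We require it to vanish near the faces of $K_{r'}^+\cup K_{r'}^-$ other than $x=0$. Put $\zeta=\chi^2d$ in \eqref{weak}, add the two sides, and use \eqref{dyn}:
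\begin{multline*}
\int\chi^2A\nabla d\cdot\nabla d-\int_{\Sigma_{r'}}\chi^2[p_z]\xi^2=-2\int\chi d\,A\nabla d\cdot\nabla\chi+\int G\cdot\nabla(\chi^2d)\\
+\int_{\Sigma_{r'}}\big(\chi^2\xi g+2\chi\xi\,[d\,F\cdot\nabla\chi]\big).
\end{multline*}
By \eqref{class}, the left-hand side controls $\norm{\chi\nabla d}_{L^2}^2+\norm{\chi\xi}_{L^2}^2$. This is the only place where the sign of $[p_z]$ is used. The Cauchy--Schwarz inequality and \eqref{close} give
$$\norm{\chi\nabla d}_{L^2}+\norm{\chi\xi}_{L^2}\le C\frac\delta\tau D+CD^{1+\theta}.$$
By \eqref{good}, the $\dist_r$-distance between the two members has a bound of the same form. It remains to take $\delta$ to be a small fixed multiple of $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm41}}
1. Choose $D_0\le1$ so that $CD_0^\theta\le1/4$ in Lemma \ref{lem42}. By the Arzel\`a--Ascoli theorem, $\mathcal{S}$ is a finite union of sets with $\dist_{2r_0}$-diameter at most $D_0$. Let $N\ge1$, and apply Lemma \ref{lem42} $N$ times with $\tau=r_0/N$. Each application halves the diameter. So $\mathcal{S}$ is the union of at most $\exp(CN^8)$ sets with $\dist_{r_0}$-diameter at most $2^{-N}$.

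2. Let $\mathcal{I}=[y_0-r_0,y_0+r_0]$. Let $\mathcal{E}(\mathcal{S})$ be the set of $\eta_0\in C^\infty(\T)$ that agree on $\mathcal{I}$ with $\eta(0,\cdot)$ for some flow in $\mathcal{S}$. By step 1 and Lemma \ref{lem52}, this set is covered by $\exp(CN^8)$ sets of diameter at most $C2^{-N/2}$ in the seminorm $\sup_{\mathcal{I}}|\cdot|$. The same is true of its closure.

3. Suppose that the closure has an interior point $\eta_*$. Then, for some $l\ge1$ and $\delta>0$, it contains every smooth $\eta_*+f$ with $\norm{f}_{C^l}\le\delta$. Divide $\mathcal{I}$ into $k$ equal intervals. Place on each of them a rescaled copy of a fixed bump function, with height $\pm c_0k^{-l}$. For a small $c_0$ independent of $k$, this produces $2^k$ elements of the closure whose mutual distances are at least $c_0k^{-l}$.

Choose $N\le C\log k$ so that $C2^{-N/2}<c_0k^{-l}$. Each set of the covering contains at most one of these elements. Hence
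$$2^k\le\exp\big(C(\log k)^8\big),$$
which is false for large $k$.

So $\mathcal{E}(\mathcal{S})$ is nowhere dense. The union $\mathcal{E}$ of these sets over all $(y_0,r_0,\Lambda)$ is meagre. It contains every $\eta_0$ that admits a local flow violating \eqref{RT}. \qed

\subsection{Proof of Theorem \ref{thm42}}
1. We have $Q_\pm=\gamma\bar pM_\pm^2$, so $[Q]\ne0$. Let $Y=Y_{01}$, the first nonconstant eigenfunction for $k=0$. Then $W=Y'/Q$ is the first eigenfunction of
$$-(W'/\beta)'=\mu^2QW,\qquad W(\pm1)=0,$$
and so $W(0)\ne0$. Therefore $\mathcal{T}Y=[Q]W(0)/\cosh\mu_{01}L$ is a nonzero constant. Approximating $Y$ or $-Y$ by polynomials in $L^2$ proves the first assertion.

2. Suppose that the second assertion is false. Then there are $\varepsilon_i\to0$ and solutions $(V^i,\eta^i)$ with $\eta^i(0,\cdot)\in C^\infty(\T)\setminus\mathcal{E}$ and $N_\alpha(V^i,\eta^i)\le K\varepsilon_i$. Flatten the interfaces by $z=m+(1-|m|)\eta^i$. Along a subsequence, $\eta^i/\varepsilon_i$ converges in $C^1$ to some $\dot\eta$. Likewise $(V^i-\bar V_\pm)/\varepsilon_i$ converges to some $(\dot u,\dot p,\dot\rho)$, uniformly on each closed layer and in $C^1$ on the part of it where $x\le L/2$. We write $z$ for $m$ in the limit.

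In each open layer the limit solves the linearized Euler system in the sense of distributions. The linearized momentum and energy equations give $\bar\rho U\dot u_x+\nabla\dot p=0$ and $\dot\rho_x=\dot p_x/\bar c^2$. With $a=\dot u_2/U$ and $b=\dot u_3/U$, we therefore have
\begin{equation}\label{limit}
Qa_x+\dot p_y=0,\qquad Qb_x+\dot p_z=0,\qquad a_y+b_z=\beta\dot p_x .
\end{equation}
Across $z=0$, both $\dot p$ and $b$ are continuous, since $b=\dot\eta_x$ on either side. Moreover $b=0$ on $z=\pm1$, $a=b=0$ on $x=0$, and $\dot p=\varpi$ on $x=L$.

3. Denote the Fourier coefficients in $y$ by a subscript $k$. For $Y=Y_{kl}$, set
$$X_1(x)=\int_{-1}^1\beta\dot p_kY\,\dd z,\qquad X_2(x)=\int_{-1}^1(b_kY'-\ii ka_kY)\,\dd z .$$
We integrate by parts in $z$, which is justified by mollifying in $x$. Then \eqref{limit} and \eqref{SL} give
$$X_1'=-X_2,\qquad X_2'=-\mu_{kl}^2X_1 .$$
Since $X_2(0)=0$ and $X_1(L)=\varpi_{kl}$, we get $X_1=\varpi_{kl}\cosh\mu_{kl}x/\cosh\mu_{kl}L$. So $\dot p$ is the function $P$ in \eqref{Pseries}.

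Consequently $[p^i_z]/\varepsilon_i\to\mathcal{T}\varpi$ uniformly on the curve where the interface meets the entry. For large $i$ there is a point of this curve where $[p_z^i]<0$. Near that point the solution is a local flow. This contradicts Theorem \ref{thm41}. \qed

\begin{remark}
The same argument shows that planar solutions can be unstable in a fixed neighborhood. Take $\eta_0=0$, a polynomial $\varpi(z)$ with $\mathcal{T}\varpi<0$, and a small fixed $\varepsilon$. By uniqueness, the solution in Proposition \ref{prop41} is independent of $y$. By the proof above, it has $[p_z]<0$ on the entry. This inequality persists in a piecewise $C^1$ neighborhood of that solution near the entry. For $\eta_0\in C^\infty(\T)\setminus\mathcal{E}$, however small, the neighborhood contains no solution of Problem (C1) with a $C^{1,\alpha}$ interface.
\end{remark}

\begin{remark}
Theorem \ref{thm41} involves neither the walls nor the exit. So the obstruction is present in any nozzle with such an entry, whatever condition is imposed downstream. Theorem \ref{thm42} disproves structural stability, but it does not exclude solutions far from the background, or solutions that are not piecewise $C^1$ near the entry. We make no claim about smooth data for which \eqref{RT} holds. Uniqueness in Theorem \ref{thm31} is proved only in the spanwise analytic class.
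\end{remark}

\section{Appendix}\label{sec5}

\subsection{An $L^q$ estimate for the pressure equation}
The following is a version of Meyers' theorem \cite{Me}.

\begin{lemma}\label{lem51}
Let $B$ be a diagonal matrix whose entries are measurable on $\Gamma$ and lie between two positive constants. There are $q>2$ and $C$ with the following property. Let $G\in L^q(\Gamma)$, and let $P\in H^1(\Gamma)$ be the unique function vanishing on $x=L$ such that
$$\int_\Gamma B\nabla P\cdot\nabla\chi=\int_\Gamma G\cdot\nabla\chi$$
for all smooth $\chi$ vanishing on $x=L$. Then $\norm{\nabla P}_{L^q}\le C\norm{G}_{L^q}$.
\end{lemma}

\begin{proof}
Reflect $P$ evenly across $x=0$ and $m=\pm1$, and oddly across $x=L$. Reflect $B$ evenly, and $G$ in the same way as $\nabla P$. This gives $\di(B\nabla P)=\di G$ on a flat torus. After scaling, we may assume $|\mathrm{Id}-B|\le b<1$. With $\Pi=\nabla\Delta^{-1}\di$,
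$$\nabla P=\Pi G+\Pi\big((\mathrm{Id}-B)\nabla P\big).$$
The operator $\Pi$ has norm one on $L^2$ and is bounded on $L^4$. By interpolation, its norm on $L^q$ is less than $1/b$ for some $q>2$. The Neumann series then converges in both $L^2$ and $L^q$.
\end{proof}

\subsection{Interpolation and covering estimates}
Let $K$ be a box in $\mathbb{R}^3$ with side lengths between $r_0$ and $4r_0$, and let $\Sigma$ be one of its faces. Constants below depend on $r_0$, $\Lambda$ and $\alpha$.

\begin{lemma}\label{lem52}
If $\norm{f}_{C^1(K)}\le2\Lambda$, then
$$\sup_K|f|\le C\norm{f}_{L^2(K)}^{2/5},\qquad \int_\Sigma|f|^3\le C\norm{f}_{L^2(K)}^2 .$$
If $\norm{\xi}_{C^{1,\alpha}(\Sigma)}\le2\Lambda$, then
$$\sup_\Sigma|\xi|\le C\norm{\xi}_{L^2(\Sigma)}^{1/2},\qquad \sup_\Sigma|\nabla\xi|\le C\norm{\xi}_{L^2(\Sigma)}^{\alpha/(2+2\alpha)} .$$
\end{lemma}

\begin{proof}
If a function with the given Lipschitz bound has modulus $t$ at a point, then its modulus is at least $t/2$ within distance $t/C$. Integrating its square over the part of a ball inside $K$ gives the first estimate. Integrating over a segment normal to $\Sigma$ gives the second, and over the part of a disc inside $\Sigma$ gives the third. The last one follows from the third and from
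$$\sup|\nabla\xi|\le C(\sup|\xi|)^{\alpha/(1+\alpha)}\norm{\xi}_{C^{1,\alpha}}^{1/(1+\alpha)} .\qedhere$$
\end{proof}

\begin{lemma}\label{lem53}
For $0<\delta<1$, the unit ball of $H^1(K)$ is the union of at most $\exp(C\delta^{-7})$ sets of diameter at most $\delta$ in the norm $\norm{d}_{L^2(K)}+\norm{d}_{L^2(\Sigma)}$.
\end{lemma}

\begin{proof}
Divide $K$ into $O(\ell^{-3})$ equal boxes with sides comparable to $\ell$, and replace $d$ by its mean on each of them. By the Poincar\'e and trace inequalities on the small boxes, the error in the stated norm is at most $C\ell^{1/2}$. Choose $\ell$ comparable to $\delta^2$ so that this error is at most $\delta/4$.

The step functions obtained lie in a ball of radius $C$ in a normed space of dimension $O(\delta^{-6})$. That ball is covered by $(C/\delta)^{C\delta^{-6}}\le\exp(C'\delta^{-7})$ balls of radius $\delta/4$.
\end{proof}

\end{document}
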